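\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\tz}{\tilde z}
\newcommand{\bc}{\bar c}

\title[Energy conserving schemes for a nonlinear wave equation]{Convergence of energy conserving difference schemes for a nonlinear variational wave equation}
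\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the centered, energy conserving semi-discrete schemes for $u_{tt}-c(u)(c(u)u_x)_x=0$ converge to the conservative solution, for all time, for a dense $G_\delta$ set of data in $H^1(\R)\times L^2(\R)$. The same schemes converge for every datum in this space if the initial values are smoothed and a vanishing oscillation is added to the initial velocity. The schemes contain no viscosity, the speed $c$ need not be monotone, and the gradient of the solution may blow up. The proof rests on a transport equation for the waves on the scale of the grid, which we derive from the energy bound alone.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the numerical approximation of the Cauchy problem
\begin{equation}\label{eq:wave}
u_{tt}-c(u)\big(c(u)u_x\big)_x=0,\qquad u|_{t=0}=u_0,\quad u_t|_{t=0}=v_0,
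\end{equation}
for $t\ge0$ and $x\in\R$. The equation describes planar motions of the director field of a nematic liquid crystal \cite{HS}. There $c^2=K_1\sin^2u+K_3\cos^2u$, which is not monotone.

The gradient of a smooth solution can blow up in finite time \cite{GHZ}, and there is more than one way to continue the solution. Dissipative solutions, which lose energy at the singularities, were constructed for increasing $c$ in \cite{ZZ,BH}. Conservative solutions were constructed for general $c$ by Bressan and Zheng \cite{BZ} and by Holden and Raynaud \cite{HR}. They are unique \cite{BCZ}.

Holden, Karlsen and Risebro \cite{HKR} proved that a semi-discrete upwind scheme converges when $c$ is increasing and $u_t\pm c(u)u_x$ are initially nonpositive. This sign condition prevents blow-up. Conservative solutions can be computed in characteristic coordinates \cite{HR}. On a fixed grid, the natural approach is to discretize the energy and to solve the resulting Hamiltonian system. The simplest example is
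\begin{equation}\label{eq:simple}
\ddot u_j=c(u_j)\,\frac{F(u_{j+1})-2F(u_j)+F(u_{j-1})}{h^2},\qquad F(u)=\int_0^u c.
\end{equation}
Energy conserving methods are used in \cite{KMRW,AK}, and computations suggest that they approximate the conservative solution. We know of no proof that such a scheme converges past blow-up, even to a weak solution. The truncation error is dispersive, so this is a zero dispersion limit. Hunter and Zheng \cite{HZ} studied such a limit numerically for the asymptotic form of \eqref{eq:wave}. For scalar conservation laws, dispersive schemes oscillate after breaking, and their limits are in general not weak solutions \cite{GL}. We show that for \eqref{eq:wave} the limit is the right one for generic data.

\medskip
To be precise, assume that
\begin{equation}\label{eq:c}
c\in C^\infty(\R),\qquad 0<C_1\le c\le C_2,\qquad c',c''\in L^\infty(\R),
\end{equation}
and set $\beta=c'/c$ and $\X=H^1(\R)\times L^2(\R)$. We use the following facts from \cite[Theorems 1--3]{BZ} and \cite[Section 1]{HR}. To each $U=(u_0,v_0)\in\X$ there corresponds a continuous weak solution $u=u^U$ of \eqref{eq:wave}, the \emph{conservative solution}, together with nonnegative measures $\mu(t),\nu(t)$ on $\R$. They have these properties.
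\begin{enumerate}
\item[(C1)] $u_t$ and $u_x$ are weakly continuous in $t$ with values in $L^2$. The absolutely continuous parts of $\mu$ and $\nu$ are $\frac14(u_t+cu_x)^2$ and $\frac14(u_t-cu_x)^2$. The mass of $\mu+\nu$ equals $\frac12\int(v_0^2+c(u_0)^2u_0'^2)\,dx$ at all times.
\item[(C2)] The energy $e=\mu+\nu$ and the momentum $\fp=(\nu-\mu)/c$ satisfy $e_t+(c^2\fp)_x=0$ and $\fp_t+e_x=0$.
\item[(C3)] For almost every $t$, the singular part of $e(t)$ is concentrated on the set where $c'(u)=0$.
\item[(C4)] If $U_n\to U$ in $\X$, then $u^{U_n}\to u^U$ locally uniformly.
\end{enumerate}

Our results apply to \eqref{eq:simple} and to the other symmetric three-point Hamiltonian schemes defined in Section~\ref{sec:scheme}. They are as follows (Theorems~\ref{thm:generic} and~\ref{thm:all}).
\begin{enumerate}
\item[(a)] \emph{There is a dense $G_\delta$ set $\mathcal G\subset\X$ such that, whenever the discrete initial values converge in $\X$ to some $U\in\mathcal G$, the approximations converge to $u^U$ locally uniformly on $[0,\infty)\times\R$.}
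\item[(b)] \emph{There is one rule for choosing the discrete initial values, by smoothing and adding a vanishing oscillation, under which the approximations converge to $u^U$ for every $U\in\X$.}
\end{enumerate}
No subsequences are taken. If $c'$ has no zeros, the first derivatives converge strongly in $L^2$. Statement (a) does not decide what happens after blow-up for one prescribed datum with the usual initial values, and we obtain no rate of convergence.

The danger is that a singularity may send energy to waves on the scale of the grid. These travel more slowly than $c$ and exert a pressure on $u$. We follow them by a Wigner measure, as was done for harmonic lattices in \cite{Mi,HLTT}. In our case the balance law for a quadratic quantity contains cubic and quartic terms, which the energy does not control. The quartic terms vanish by dispersion (Lemma~\ref{lem:disp}). The cubic terms are removed by a normal form in the spirit of \cite{Sh}, provided that the quantity satisfies two linear conditions (Lemma~\ref{lem:balance}). These conditions can be solved. Besides the energy, they yield a substitute for the momentum, which the grid does not conserve. They also yield the wave action multiplied by any function of
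\[
\lambda=\text{group velocity}-\int^x\beta(u)u_t\,dx .
\]
This variable is the analogue of the spectral parameter of the Toda lattice \cite{Fl}. It changes at a bounded rate, however large the gradient of $u$ may be.

We then consider data with small, rapid oscillations. Their averages are described by a two-component system introduced by Grunert and Reigstad \cite{GR}, who proved local regularity. That a positive second component prevents blow-up is known for the Camassa--Holm system \cite{CI,GHR}, and we prove it for the present system in the appendix. Using $\lambda$, we bound the wave numbers present in a limit of the scheme by the distance of that limit from the smooth two-component solution (Lemma~\ref{lem:freq}). This closes a uniqueness argument in the maximum norm (Lemma~\ref{lem:unique}). Thus the scheme and the conservative solution both stay close to the same smooth function, for an open and dense set of data, and Baire's theorem gives (a).

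\section{The difference scheme}\label{sec:scheme}

Let $h>0$ and $D_\pm a_j=\pm(a_{j\pm1}-a_j)/h$. Let $G$ be a smooth symmetric function on $\R^2$, bounded below by a positive constant, with $G(a,a)=c(a)^2$. The scheme is
\begin{equation}\label{eq:scheme}
h\ddot u_j=-\frac{\partial H}{\partial u_j},\qquad
H=\frac h2\sum_{j\in\Z}\Big(\dot u_j^2+G(u_j,u_{j+1})(D_+u_j)^2\Big).
\end{equation}
The choice $G_0(a,b)=\big((F(b)-F(a))/(b-a)\big)^2$ gives \eqref{eq:simple}. Other examples are $c^2(\frac{a+b}2)$ and $\frac12(c^2(a)+c^2(b))$. The system is locally Lipschitz on $\ell^2\times\ell^2$ and conserves $H$, so it has a unique global solution.

Put $p_j=\dot u_j$ and $r_j=D_+F(u_j)$. Let $u_h$ be the piecewise linear interpolant of the values $u_j$ at the points $jh$. For all other grid functions, a subscript $h$ denotes the function that is constant on each $[jh,(j+1)h)$. We write $U_h=(u_h,p_h)|_{t=0}$. For the usual initial values, that is, point values of $u_0$ and cell averages of $v_0$, we have $U_h\to(u_0,v_0)$ in $\X$.

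In this section and the next we fix $T>0$, let $h\to0$ along a sequence, and assume only that $U_h$ is bounded in $\X$. Constants are independent of $h$. On $[0,T]$ the functions $u_h$ are bounded in $H^1$, and $\partial_tu_h$ is bounded in $L^2$. Hence $u_h$ is uniformly bounded and uniformly H\"older continuous.

The function $G-G_0$ is symmetric and vanishes on the diagonal, so it vanishes there to second order. Therefore
\begin{equation}\label{eq:pr}
\dot p_j=c(u_j)D_-r_j+f_j,\quad \dot r_j=D_+\big(c(u_j)p_j\big),\quad
|f_j|\le Ch\big(|r_{j-1}|^3+|r_j|^3\big).
\end{equation}
We interlace the two unknowns on a grid of spacing $\eps=h/2$:
\[
z_{2j}=p_j,\qquad z_{2j+1}=r_j,\qquad \su_{2j-1}=\su_{2j}=u_j,\qquad \gamma_n=c(\su_n).
\]
Then \eqref{eq:pr} becomes the scalar equation
\begin{equation}\label{eq:z}
\dot z=\eps^{-1}Jz+\mathsf f,\qquad (Jz)_n=\tfrac12(\gamma_nz_{n+1}-\gamma_{n-1}z_{n-1}),
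\end{equation}
with $\mathsf f_{2j}=f_j$ and $\mathsf f_{2j+1}=0$. The matrix $J$ is skew-symmetric. With $\|z\|_q^q=\eps\sum_n|z_n|^q$ we have
\begin{equation}\label{eq:apriori}
\|z\|_2^2=H+O(h),\qquad \|z\|_\infty\le C\eps^{-1/2},\qquad \|\mathsf f\|_2\le C.
\end{equation}
For constant $c$, the wave $e^{in\xi}$ has group velocity
\[
\sigma=-c\cos\xi .
\]
Thus $\xi=0$ and $\xi=\pi$ correspond to the backward and forward waves of \eqref{eq:wave}, and the remaining $\xi$ to waves on the scale of the grid.

The second bound in \eqref{eq:apriori} improves after integration in time.

\begin{lemma}\label{lem:disp}
We have $\int_0^T\eps\|z\|_\infty^2\,dt\le C\eps^{1/15}$. In particular, $\int_0^T\eps\|z\|_4^4\,dt\to0$.
\end{lemma}

\begin{proof}
Put $\tau=t/\eps$ and $K=\eps^{-1/5}$. Let $\mathcal U(\tau,\tau')$ be the unitary propagator of $\partial_\tau-J$ on $\ell^2$. For $|\tau-\tau'|\le K$, \eqref{eq:apriori} gives
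\[
|\gamma_n(\tau)-\gamma_m(\tau')|\le C\eps^{1/2}(|n-m|+K).
\]
If all coefficients are frozen at $\gamma=\gamma_m(\tau')$, the solution that starts from the $m$th unit vector at time $\tau'$ is
\[
b_n=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(n-m)\xi+i\gamma(\tau-\tau')\sin\xi}\,d\xi .
\]
Van der Corput's lemma gives $|b_n|\le C(1+|\tau-\tau'|)^{-1/3}$, and Plancherel's theorem gives $\|(n-m)b_n\|_{\ell^2}\le CK$. By Duhamel's formula, the $m$th column of $\mathcal U$ differs from $b$ by at most $C\eps^{1/2}K^2$ in $\ell^2$. Hence
\[
\|\mathcal U(\tau,\tau')\|_{\ell^1\to\ell^\infty}\le C(1+|\tau-\tau'|)^{-1/3}+C\eps^{1/2}K^2 .
\]
Let $I=[\tau_0,\tau_0+K]$. The $TT^*$ argument and Schur's test now yield
\[
\int_I\|\mathcal U(\tau,\tau_0)Z\|_{\ell^\infty}^2\,d\tau\le C\big(K^{2/3}+\eps^{1/2}K^3\big)\|Z\|_{\ell^2}^2 .
\]
Take $Z=\eps^{1/2}z(\tau_0)$. On $I$, the term $\mathsf f$ changes $\eps^{1/2}z$ by at most $CK\eps$ in $\ell^2$. So the mean of $\eps\|z\|_\infty^2$ over $I$ is at most $C\eps^{1/15}$. Covering $[0,T]$ by such intervals gives the lemma.
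\end{proof}

We need one more discrete variable. Fix $L>0$ and $\zeta\in C_c^\infty(\R)$ with $\zeta=1$ on $[-L-2,L+2]$, write $\zeta_j=\zeta(jh)$, and put
\[
\chi_j=h\sum_{i\le j}\zeta_i\beta(u_i)p_i .
\]
Summation by parts in \eqref{eq:pr} gives
\begin{equation}\label{eq:chi}
\begin{aligned}
\dot\chi_j&=\zeta_jc'(u_j)r_j+\cF_j,\\
\cF_j&=h\sum_{i\le j}\Big(\zeta_i\beta'(u_i)p_i^2-r_{i-1}D_-\big(\zeta_ic'(u_i)\big)+\zeta_i\beta(u_i)f_i\Big).
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{eq:F}
|\cF_j|\le C,\qquad |\cF_j-\cF_{j-1}|\le Ch\big(1+p_j^2+r_{j-1}^2+r_j^2\big).
\end{equation}
As for $u_h$, the piecewise linear interpolants of $\chi_j$ are uniformly H\"older continuous on compact sets. We pass to a subsequence along which $u_h\to u$ and $\chi_h\to\chi$ locally uniformly, and $\cF_h\to\cF$ weakly-$*$ in $L^\infty$.

\section{Discrete balance laws}\label{sec:balance}

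Let $\Xi_h(t,x)$ be functions that are Lipschitz in $t$, such that $\Xi_h$, $\partial_t\Xi_h$ and their first two $x$-derivatives are bounded uniformly in $h$. Assume that $\Xi_h\to\Xi$ and $\partial_x\Xi_h\to\Xi_x$ locally uniformly. These functions will be chosen later. Define
\[
\sy_n=\chi_{\lfloor n/2\rfloor}-\Xi_h(t,n\eps),\qquad
\omega_n=\cF_{\lfloor n/2\rfloor}-\partial_t\Xi_h(t,n\eps),\qquad \tz_n=(-1)^nz_n .
\]
For $|n\eps|\le L+2$, with $c$, $c'$ and $\beta$ evaluated at $\su_n$, the definitions and \eqref{eq:chi} give
\begin{equation}\label{eq:incr}
\begin{aligned}
\su_n-\su_{n-1}&=\eps c^{-1}(z_n-\tz_n)+O(\eps^2z_n^2),\\
\sy_n-\sy_{n-1}&=\eps\beta(z_n+\tz_n)-\eps\,\partial_x\Xi_h+O(\eps^2),\\
\dot\su_n&=\tfrac12(z_n+z_{n+1})+\tfrac12(\tz_n+\tz_{n+1}),\\
\dot\sy_n&=\tfrac12c'(z_n+z_{n+1})-\tfrac12c'(\tz_n+\tz_{n+1})+\omega_n+O(\eps z_n^2).
\end{aligned}
\end{equation}

Let $\cO$ be a relatively open subset of $[0,T]\times\R^3$. We assume that for small $h$ the points $(t,n\eps,\su_n,\sy_n)$ with $|n\eps|\le L+2$ lie in a fixed compact subset of $\cO$. A \emph{symbol} is a smooth real function
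\[
a(t,x,u,y,\xi)=\sum_{m\in\Z}a_m(t,x,u,y)e^{im\xi}
\]
on $\cO\times\T$, where $\T=\R/2\pi\Z$, that is even in $\xi$ and vanishes for $|x|\ge L+1$. We write $a_m(n)=a_m(t,n\eps,\su_n,\sy_n)$ and
\[
Q[a]=\eps\sum_{n,m}a_m(n)z_nz_{n+m}.
\]
If $a$ is multiplied by a sequence such as $\omega$, the factor $\omega_n$ is inserted in this sum.

We call a function of $t$ \emph{negligible} if it is bounded by $C(\eps\|z\|_4^4+\eps^{1/2})$, and we write $\simeq$ for equality up to such a function. By Lemma~\ref{lem:disp}, negligible functions tend to zero in $L^1(0,T)$. By \eqref{eq:apriori}, $\eps\|z\|_3^3$ and $\eps^2\|z\|_5^5$ are negligible. The error terms below carry powers of the shifts $m$ and $k$. They can be summed because the coefficients decay rapidly.

\begin{lemma}\label{lem:normal}
Let $b_k$, $k\in\Z^3$, be smooth functions on $\cO$ that vanish for $|x|\ge L+1$ and, with all derivatives, decay rapidly in $k$ on compact sets. Put
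\[
\mathcal C=\eps\sum_{n,k}b_k(n)z_{n+k_1}z_{n+k_2}z_{n+k_3},\qquad b=\sum_kb_ke^{i(k_1\xi_1+k_2\xi_2+k_3\xi_3)},
\]
and regard $b$ as a function on $\Sigma=\{\xi\in\T^3:\xi_1+\xi_2+\xi_3=0\}$. If the symmetrization $b^s$ of $b$ vanishes for $\xi_1=0$, then $\int_0^t\mathcal C\,dt'\to0$ uniformly for $t\le T$. The same holds with $\tz$ in place of $z$.
\end{lemma}

\begin{proof}
By \eqref{eq:incr}, a coefficient changes by $O(\eps(1+|z_n|))$ from one site to the next. By H\"older's inequality, shifting the argument of a coefficient therefore changes $\mathcal C$ by a negligible amount. So we may translate each monomial and permute its factors. Hence, up to $\simeq$, the form $\mathcal C$ is determined by $b^s$ on $\Sigma$.

The function $b^s$ vanishes on the three circles $\xi_j=0$ in $\Sigma$. These are pairwise transversal, so we can divide smoothly by the three factors $e^{i\xi_j}-1$, one after the other. On $\Sigma$,
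\[
\prod_{j=1}^3(e^{i\xi_j}-1)=2i\sum_{j=1}^3\sin\xi_j .
\]
Thus $b^s=ic(u)(\sin\xi_1+\sin\xi_2+\sin\xi_3)B$ with a smooth $B$. Let $\mathcal B$ be a cubic form associated with $B$, and differentiate $\eps\mathcal B$ in time. The derivatives of the coefficients and the term $\mathsf f$ give negligible contributions. So does replacing the $\gamma$'s in \eqref{eq:z} by $c(\su_n)$. What remains is a cubic form associated with $b^s$. Hence $\frac d{dt}\eps\mathcal B\simeq\mathcal C$, while $|\eps\mathcal B|\le C\eps^{1/2}$. The sequence $\tz$ satisfies \eqref{eq:z} with $J$ replaced by $-J$, so the same proof applies to it.
\end{proof}

Let $\Lambda_\pm=\partial_u\pm c'(u)\partial_y$. We call a symbol \emph{admissible} if
\begin{equation}\label{eq:null}
\begin{aligned}
\beta\big(\sin\xi\,a_\xi+a-a|_{\xi=0}\big)+(1-\cos\xi)\Lambda_+a&=0,\\
\beta\big(-\sin\xi\,a_\xi+a-a|_{\xi=\pi}\big)+(1+\cos\xi)\Lambda_-a&=0.
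\end{aligned}
\end{equation}

\begin{lemma}\label{lem:balance}
If $a$ is admissible, then, uniformly for $t\le T$,
\[
Q[a](t)-Q[a](0)=\int_0^tQ\big[a_t+\sigma a_x+(\omega-\sigma\partial_x\Xi_h)a_y\big]\,dt'+o(1).
\]
\end{lemma}

\begin{proof}
Put $J_1(n)=\gamma_n/2$ and $J_{-1}(n)=-\gamma_{n-1}/2$. The contribution of $\mathsf f$ is negligible and $J$ is skew-symmetric, so
\begin{align*}
\frac d{dt}Q[a]\simeq{}&\sum_{n,m}\sum_{l=\pm1}a_m(n)\big(J_l(n+m)-J_l(n)\big)z_nz_{n+m+l}
+\eps\sum_{n,m}\frac{da_m(n)}{dt}z_nz_{n+m}\\
&-\sum_{n,m}\sum_{l=\pm1}J_l(n)\big(a_m(n+l)-a_m(n)\big)z_nz_{n+m+l}.
\end{align*}
We expand the differences and insert \eqref{eq:incr}. Taylor remainders and shifts in the arguments of coefficients are negligible. The quadratic terms are those in the statement, since $-\frac c2(e^{i\xi}+e^{-i\xi})=\sigma$. The cubic terms fall into two groups, according to whether the factor supplied by \eqref{eq:incr} is a $z_i$ or a $\tz_i$.

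The first group is $\eps\sum_{n,m}$ of
\begin{multline}\label{eq:cubic}
\frac{\beta a_m}2z_n\Big(z_{n+m+1}\sum_{i=n+1}^{n+m}z_i-z_{n+m-1}\sum_{i=n}^{n+m-1}z_i\Big)\\
+\frac{\Lambda_+a_m}2z_n\Big((z_n+z_{n+1})z_{n+m}-z_{n+1}z_{n+m+1}-z_nz_{n+m-1}\Big),
\end{multline}
with the usual convention for sums when $m\le0$. Assign $\xi_1$ to the factor supplied by \eqref{eq:incr}, $\xi_2$ to the leading factor $z_n$, and $\xi_3$ to the factor whose index contains $m$. On $\Sigma$ we obtain
\[
b=\beta\big(a(\xi_1+\xi_3)-a(\xi_3)\big)\frac{\sin(\xi_3+\xi_1/2)}{2\sin(\xi_1/2)}
+\frac12\Lambda_+a(\xi_3)\,(1-e^{-i\xi_2})(1-e^{-i\xi_3}).
\]
At the two points $(0,\pm\xi,\mp\xi)$ this equals $\beta\sin\xi\,a_\xi+(1-\cos\xi)\Lambda_+a$. At the other four permutations of $(0,\xi,-\xi)$ it equals $\frac12\beta(a(\xi)-a(0))$. The sum of the six values is twice the left-hand side of the first equation in \eqref{eq:null}, so Lemma~\ref{lem:normal} applies.

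In the second group we use $z_nz_{n+m}=(-1)^m\tz_n\tz_{n+m}$. In the terms containing $l$, the extra sign $(-1)^l$ cancels the minus sign in the first line of \eqref{eq:incr}. The result is \eqref{eq:cubic} with $z$, $a_m$, $\Lambda_+$ replaced by $\tz$, $(-1)^ma_m$, $\Lambda_-$. Since $(-1)^ma_m$ are the coefficients of $a(\xi+\pi)$, the second equation in \eqref{eq:null} allows us to apply Lemma~\ref{lem:normal} again.
\end{proof}

Every symbol $a=\psi(t,x)$ is admissible. The next lemma provides the other admissible symbols that we need. Put $\lambda=\sigma-y=-c(u)\cos\xi-y$.

\begin{lemma}\label{lem:symbols}
Let $\Phi(t,x,\lambda)$ and $\psi(t,x)$ be smooth and vanish for $|x|\ge L+1$. Suppose that, locally uniformly on $\cO$, we have $\Phi=0$ for $\xi$ near $0$ and $\Phi=\pi\psi$ for $\xi$ near $\pi$. Then
\[
a=\frac{\Phi(t,x,\lambda)-\psi(t,x)\xi}{c(u)\sin\xi},\qquad 0<\xi<\pi,
\]
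extends to an admissible symbol.
\end{lemma}

\begin{proof}
The even extension is smooth, with $a|_{\xi=0}=-\psi/c$ and $a|_{\xi=\pi}=\psi/c$. Let $A$ be the numerator. After multiplication by $c\sin\xi$, the equations \eqref{eq:null} read
\[
\pm\beta\sin\xi\,(A_\xi+\psi)+(1\mp\cos\xi)\Lambda_\pm A=0 .
\]
They hold because $A_\xi+\psi=c\sin\xi\,\Phi_\lambda$ and $\Lambda_\pm A=-c'(\cos\xi\pm1)\Phi_\lambda$.
\end{proof}

We now let $h\to0$.

\begin{lemma}\label{lem:wigner}
Along a subsequence there is a nonnegative measure $\fm$ on $[0,T]\times\R\times[0,\pi]$, independent of the choice of $\Xi_h$, such that $\int_0^TQ[a]\,dt\to\int a\,d\fm$ for every symbol. Here $a$ is evaluated at $u=u(t,x)$ and $y=(\chi-\Xi)(t,x)$.

Given $\Xi_h$, there is, along a further subsequence, a bounded measurable function $\hat\omega(t,x,\xi)$ such that
\begin{equation}\label{eq:vlasov}
\int\big(a_t+\sigma a_x+(\hat\omega-\sigma\Xi_x)a_y\big)\,d\fm=-\lim_{h\to0}Q[a](0)
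\end{equation}
for every admissible $a$ that vanishes at $t=T$. If $b(t,x)$ is smooth, then
\begin{equation}\label{eq:omega}
|\hat\omega+b|\le\limsup_{h\to0}\ \sup_{t,\ |n\eps|\le L+2}|\omega_n+b(t,n\eps)|\qquad\text{$\fm$-a.e.\ for $|x|\le L+1$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_n(t)\ge0$ be bounded weights with $|\theta_{n+1}-\theta_n|\le C\eps(1+\sum_{|i-n|\le3}z_i^2)$. Along a subsequence, the measures $\eps\sum_n\theta_nz_nz_{n+k}\delta_{n\eps}\,dt$ converge weakly to measures $\fm_k$, for every $k\in\Z$. Let $\psi\ge0$ be a test function and $(\alpha_k)$ a finite real sequence. Then
\[
\int_0^T\eps\sum_n\psi(t,n\eps)\theta_n\Big(\sum_k\alpha_kz_{n+k}\Big)^2dt\ge0 .
\]
Shifting $\psi\theta$ by a fixed number of sites produces a negligible error. Hence $\fm_k=\fm_{-k}$ and $\sum\alpha_k\alpha_l\langle\fm_{k-l},\psi\rangle\ge0$. By Herglotz's theorem, $\fm_k=\int\cos k\xi\,d\fm^\theta$ for a unique nonnegative measure $\fm^\theta$ with $\xi\in[0,\pi]$. This measure depends linearly on $\theta$.

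We take $\fm=\fm^1$. By \eqref{eq:F}, the weights $M\pm(\omega+b)$ are allowed on $|x|\le L+2$ whenever $M$ exceeds the right-hand side of \eqref{eq:omega}. So the limit measure for the weight $\omega$ is $\hat\omega\,\fm$, where $\hat\omega$ satisfies \eqref{eq:omega}. The coefficients $a_m(n)$ converge uniformly and decay rapidly in $m$. We can therefore pass to the limit in $Q$, and \eqref{eq:vlasov} follows from Lemma~\ref{lem:balance}.
\end{proof}

For $\psi=0$ in Lemma~\ref{lem:symbols}, equation \eqref{eq:vlasov} is a Vlasov equation with a bounded force for the wave action $\fm/(c\sin\xi)$, in the variables $(x,\lambda)$. It holds for all data that are bounded in $\X$.

\section{Convergence analysis}\label{sec:conv}

We write $w=\phi(u)$, where $\phi(u)=\int_0^uc^{-1/2}$.

\begin{definition}\label{def:relaxed}
Let $g$ be a nonnegative measure on $[0,T]\times\R$. A \emph{relaxed solution with defect $g$} is a triple $(u,e,\fp)$, supported in a bounded interval in $x$, with the following properties. The function $u$ is continuous, $u_t$ and $u_x$ are weakly continuous in $t$ with values in $L^2$, and $e(t)$ and $\fp(t)$ are weakly continuous families of finite measures. For some constant $C_*$,
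\begin{equation}\label{eq:ineq}
\tfrac12(u_t^2+c^2u_x^2)\le e,\qquad|\fp|\le C_*e,
\end{equation}
and, for some measures $g_i$ with $|g_i|\le C_*g$,
\begin{gather}
w_{tt}-(c^2w_x)_x=-c'c^{-3/2}e,\label{eq:w}\\
e_t+(c^2\fp+g_1)_x=0,\qquad \fp_t+(e+g_2)_x=g_3.\label{eq:ep}
\end{gather}
\end{definition}

\begin{hypothesis}\label{hyp}
The functions $u_0,v_0,\rho_0$ belong to $C_c^\infty(\R)$. For some $L_0$, the first two are supported in $[-L_0,L_0]$, and $\rho_0(x)>0$ for $|x|\le L_0+2C_2T$. Moreover, $T\|\beta\|_\infty\|\rho_0\|_\infty\le1$.
\end{hypothesis}

Under this hypothesis, Lemma~\ref{lem:smooth} in the appendix gives a smooth relaxed solution $(\bar u,\bar e,\bar\fp)$ with zero defect and initial values
\begin{equation}\label{eq:init}
u=u_0,\quad u_t=v_0,\quad e=e_0:=\tfrac12\big(v_0^2+c(u_0)^2u_0'^2+\rho_0^2\big),\quad \fp=-v_0u_0'.
\end{equation}
A bar will indicate quantities computed from this solution. We choose $L$ so that the supports of $u_0,v_0,\rho_0$ lie in $[-L+C_2T,L-C_2T]$.

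We say that a sequence in $\X$ is \emph{oscillating} if its distance to
\begin{equation}\label{eq:osc}
U^N=\big(u_0,\ v_0+\sqrt2\,\rho_0\cos Nx\big)
\end{equation}
tends to zero, for some sequence $N\to\infty$. For discrete data $U_h$ we also require that $Nh\to0$.

\begin{lemma}\label{lem:limit}
Assume Hypothesis~\ref{hyp}.

\textup{(i)} For oscillating discrete data, a subsequence of $u_h$ converges locally uniformly to the first component of a relaxed solution with initial values \eqref{eq:init}. Its energy and defect are $e\,dt=\int_\xi d\fm$ and $g=\int_\xi\sin^2\xi\,d\fm$.

\textup{(ii)} For oscillating data in $\X$, a subsequence of the conservative solutions converges in the same way to a relaxed solution with initial values \eqref{eq:init} and zero defect.
\end{lemma}

\begin{proof}
(i) At $t=0$ we have $\|z_{\cdot+1}-z_{\cdot-1}\|_2\to0$, because $Nh\to0$. A symbol is the sum of $\frac12(a(0)+a(\pi))$, of $\frac12(a(0)-a(\pi))\cos\xi$, and of a smooth multiple of $\sin\xi$. The last part does not contribute in the limit, so
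\begin{equation}\label{eq:Q0}
Q[a](0)\to\int\Big(\frac{a(0)+a(\pi)}2\,e_0+\frac{a(0)-a(\pi)}2\,c(u_0)u_0'v_0\Big)dx .
\end{equation}

First take $a=\psi(t,x)$. This symbol does not involve $\chi$, so its support can be any compact set. By Lemma~\ref{lem:balance}, along a subsequence,
\begin{equation}\label{eq:eh}
e_h(t):=\eps\sum_nz_n^2\delta_{n\eps}\to e(t)\quad\text{weakly, uniformly in $t$.}
\end{equation}
By \eqref{eq:vlasov}, $e_t+(\int_\xi\sigma\,d\fm)_x=0$ and $e(0)=e_0$. Since $|\sigma|\le C_2$, the measure $e(t)$ is supported in $[-L,L]$. The first inequality in \eqref{eq:ineq} follows by lower semicontinuity. In particular $u=0$ for $|x|\ge L$.

For $w_j=\phi(u_j)$, \eqref{eq:pr} gives
\[
\ddot w_j=D_-\big(c(u_j)^{1/2}r_j\big)-\big(c'c^{-3/2}\big)(u_j)\frac{p_j^2+r_{j-1}^2}2+O\big(h|r_{j-1}|^3+h|r_j|^3\big).
\]
The error is $O(h^{1/2})$ in $L^1$, and $c^{1/2}r_h$ converges weakly to $c^2w_x$. This proves \eqref{eq:w}, the weak continuity of $u_t$, and $u_t(0)=v_0$.

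For the momentum, let $\Xi_h=\Xi$ be a smooth function with $|\chi-\Xi|<C_1/8$ for $|x|\le L+2$, and let $\cO=\{|y|<C_1/4\}$. Choose a smooth $\Theta$ with $\Theta=0$ on $(-\infty,-C_1/8]$ and $\Theta=\pi$ on $[C_1/8,\infty)$. Put
\[
\alpha=\frac{\Theta(\lambda)-\xi}{c\sin\xi},\qquad \fp\,dt=\int_\xi\alpha\,d\fm .
\]
By Lemma~\ref{lem:symbols}, $\psi(t,x)\alpha$ is admissible. Now \eqref{eq:vlasov} and \eqref{eq:Q0} give \eqref{eq:ep} and $\fp(0)=-v_0u_0'$, with
\[
g_1=\int_\xi(\sigma-c^2\alpha)\,d\fm,\quad g_2=\int_\xi(\sigma\alpha-1)\,d\fm,\quad
g_3=\int_\xi(\hat\omega-\sigma\Xi_x)\alpha_y\,d\fm .
\]
We have $\alpha=-\xi/(c\sin\xi)$ for $\xi\le\pi/3$, and $\alpha=(\pi-\xi)/(c\sin\xi)$ for $\xi\ge2\pi/3$. So $\alpha$ is bounded and the three integrands are $O(\sin^2\xi)$. By its equation, $\fp$ has a weakly continuous representative.

(ii) For a conservative solution, test \eqref{eq:wave} with $\psi c(u)^{-1/2}$. This is allowed, since the function is continuous and belongs to $H^1$. We get \eqref{eq:w} with $\frac12(u_t^2+c^2u_x^2)$ in place of $e$, and by (C3) this makes no difference. By (C1), $u_t$ and $u_x$ are strongly continuous at $t=0$ and the singular mass tends to zero there. Hence the weakly continuous representatives of $e$ and $\fp$ in (C2) take the initial values given by the data.

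Along the sequence, $u$ is bounded and equicontinuous. By their equations, $w_t$, $e$ and $\fp$ are equicontinuous in $t$ as distributions. All coefficients converge locally uniformly, so we can pass to the limit. The limit is supported in $[-L,L]$, as in (i).
\end{proof}

For a relaxed solution with initial values \eqref{eq:init}, define
\[
W=w-\bar w,\quad V=\int_{-\infty}^x(w_t-\bar w_t),\quad
\cE=\int_{-\infty}^xd(e-\bar e),\quad \cP=\int_{-\infty}^xd(\fp-\bar\fp),
\]
\[
\delta(t_1)=\sup_{[0,t_1]\times\R}\big(|W|+|V|+|\cE|+|\cP|\big).
\]
The function $\delta(\cdot)$ is bounded and $\delta(0)=0$. From here on, constants may depend on the two solutions, but not on $t_1$ or on the numbers $\delta$, $s$ and $\vartheta$ below.

Let $\eta$ be a standard mollifier supported in $[-1,1]$. Put $\eta_s=s^{-1}\eta(\cdot/s)$, and let $*$ denote convolution in $x$. If $t\le t_1$ and $\delta\ge\delta(t_1)$, then $e(t)(I)\le C|I|+2\delta$ for every interval $I$. Hence
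\begin{equation}\label{eq:moll}
\eta_s*\big(e+|w_t|+|w_x|\big)\le C(1+\delta/s).
\end{equation}
Next let $b=c'c^{-3/2}$. We have
\[
\int_{-\infty}^x\big(b(u)\,de-b(\bar u)\,d\bar e\big)=\int_{-\infty}^x\big(b(u)-b(\bar u)\big)de+\int_{-\infty}^xb(\bar u)\,d\cE=O(\delta),
\]
where the last term is integrated by parts. So \eqref{eq:w} gives
\begin{equation}\label{eq:WV}
W_t=V_x,\qquad V_t=c^2w_x-\bc^2\bar w_x+O(\delta).
\end{equation}

The next lemma is the central estimate.

\begin{lemma}\label{lem:freq}
The relaxed solution in Lemma~\ref{lem:limit}\,\textup{(i)} satisfies $g\le C\delta(t_1)\,e$ on $[0,t_1]\times\R$, for every $t_1\le T$.
\end{lemma}

\begin{proof}
Fix $\delta>\delta(t_1)$. Since $g\le e$, we may assume that $\delta\le1$. We work on $[0,t_1]$ and show that $\sin^2\xi\le C\delta$ holds $\fm$-almost everywhere.

\emph{Step 1: the choice of $\Xi_h$.} Put $\kappa=c'c^{-1/2}$. In the limit, the definition of $\chi_j$ and \eqref{eq:chi} become
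\[
\chi=\int_{-\infty}^x\kappa w_t,\qquad \chi_t=\kappa c^2w_x+\cF .
\]
Define the smooth functions $\bar\chi$ and $\bar\cF$ by the same formulas, so that $\bar\chi_x=\bc_t/\bc$ and $\bar\chi_t=\bc\,\bc_x+\bar\cF$. Let $Z=\chi-\bar\chi-\bar\kappa V$. By \eqref{eq:WV},
\[
Z_x=(\kappa-\bar\kappa)w_t-\bar\kappa_xV,\qquad
Z_t=\cF-\bar\cF+(\kappa-\bar\kappa)c^2w_x+O(\delta).
\]
The first identity shows that $Z=O(\delta)$, and hence $\chi-\bar\chi=O(\delta)$. We take
\[
\Xi_h=\bar\chi+\eta_\delta*Z+\int_0^t\eta_\delta*(\cF_h-\cF)\,dt',\qquad \Xi=\bar\chi+\eta_\delta*Z .
\]
For fixed $\delta$ these functions meet the requirements of Section~\ref{sec:balance}. By \eqref{eq:moll},
\[
y=\chi-\Xi=O(\delta),\qquad \Xi_x=\bc_t/\bc+O(\delta),\qquad
\partial_t\Xi_h=\bc\,\bc_x+\eta_\delta*\cF_h+O(\delta).
\]
By \eqref{eq:F} and \eqref{eq:eh}, for small $h$ the oscillation of $\cF_h(t,\cdot)$ on an interval of length $4\delta$ is at most $C\delta$, uniformly in $t$ and locally uniformly in $x$. Thus \eqref{eq:omega} gives $\hat\omega=-\bc\,\bc_x+O(\delta)$.

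\emph{Step 2: the transport equation.} Let $a=\Phi/(c\sin\xi)$ be as in Lemma~\ref{lem:symbols}, with $\psi=0$ and $\Phi=0$ at $t=t_1$. The right-hand side of \eqref{eq:vlasov} vanishes by \eqref{eq:Q0}. Therefore
\begin{equation}\label{eq:action}
\int\mathcal T\Phi\,\frac{d\fm}{c\sin\xi}=0,\qquad
\mathcal T=\partial_t+\sigma\partial_x+\Big(\bc\,\bc_x+\sigma\frac{\bc_t}{\bc}+O(\delta)\Big)\partial_\lambda .
\end{equation}
Put $\theta=\lambda/\bc$. Since $\sigma=\lambda+O(\delta)$, we find
\[
\mathcal T\theta=\bc_x(1-\theta^2)+O(\delta).
\]
Hence there is a constant $K\ge0$ such that $\mathcal T(1-\theta^2)\le K(1-\theta^2)$ wherever $1-\theta^2\ge\delta$.

\emph{Step 3: the test function.} We can take $\cO=\{|c(u)-\bc|+|y|<C'\delta\}$ with a constant $C'$. On $\cO$ we have $1-\theta^2\le2C'\delta/C_1$ at $\xi=0$ and at $\xi=\pi$. Let $A=1+2C'/C_1$. Let $\Psi$ be smooth and nondecreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Let $\varphi\in C_c^\infty(-L-1,L+1)$ equal one near $[-L,L]$. Then
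\[
\Phi=(t_1-t)\varphi(x)\Psi\big(e^{-Kt}(1-\theta^2)-A\delta\big)
\]
vanishes for $\xi$ near $0$ and $\pi$, so it can be used in \eqref{eq:action}. By Step 2, $\mathcal T\Phi\le-\Psi$ holds $\fm$-almost everywhere. So $\Psi=0$ almost everywhere, that is, $1-\theta^2\le Ae^{KT}\delta$. Finally,
\[
\sin^2\xi=1-\sigma^2/c^2=1-\theta^2+O(\delta)\le C\delta .
\]
Letting $\delta\downarrow\delta(t_1)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:unique}
Assume Hypothesis~\ref{hyp}. Let $(u,e,\fp)$ be a relaxed solution with initial values \eqref{eq:init}, such that $g\le C\delta(t_1)e$ on $[0,t_1]\times\R$ for every $t_1\le T$. Then $(u,e,\fp)=(\bar u,\bar e,\bar\fp)$.
\end{lemma}

\begin{proof}
Suppose that $\delta(t_0)=0$ and $\delta:=\delta(t_1)>0$. Let $s=\vartheta\delta$ with $0<\vartheta<1$, and denote convolution with $\eta_s$ by a superscript $s$.

Define $\Gamma$ by $\Gamma'(\phi(u))=c(u)^2$. Then
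\[
c^2w_x-\bc^2\bar w_x=\big(\Gamma(w)-\Gamma(\bar w)\big)_x=\big(\bc^2W+O(\delta^2)\big)_x .
\]
By \eqref{eq:ep} and the bound on $g$,
\[
\cE_t+\bc^2\cP_x=O(\delta)e,\qquad \cP_t+\cE_x=O(\delta)e+O(\delta).
\]
We mollify these equations and \eqref{eq:WV}. We have $\|\eta_s'\|_1\le C/s$, and by \eqref{eq:moll} also $e^s\le C/\vartheta$. Commuting $\bc^2$ with $\eta_s*\partial_x$ costs $O(\delta)$. Therefore
\begin{align*}
W^s_t&=V^s_x,& V^s_t&=\bc^2W^s_x+O(\delta/\vartheta),\\
\cE^s_t&=-\bc^2\cP^s_x+O(\delta/\vartheta),& \cP^s_t&=-\cE^s_x+O(\delta/\vartheta).
\end{align*}
The Lipschitz functions $V^s\pm\bc W^s$ and $\cE^s\pm\bc\cP^s$ vanish at $t_0$. Along the corresponding curves $\dot x=\pm\bc$, their derivatives are $O(\delta/\vartheta)$. Hence
\[
|W^s|+|V^s|+|\cE^s|+|\cP^s|\le C(t_1-t_0)\delta/\vartheta\qquad\text{for $t\le t_1$.}
\]

It remains to remove the mollifier. By \eqref{eq:ineq} and the Cauchy--Schwarz inequality,
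\[
|W-W^s|+|V-V^s|\le C\sqrt{s(s+\delta)}\le C\sqrt\vartheta\,\delta .
\]
Also by \eqref{eq:ineq}, the functions $Y=\cE\pm\cP/C_*$ satisfy $Y_x\ge-C$. It follows that
\[
Y^s(x-s)-Cs\le Y(x)\le Y^s(x+s)+Cs .
\]
Altogether,
\[
\delta\le C\sqrt\vartheta\,\delta+C(t_1-t_0)\delta/\vartheta .
\]
Fix $\vartheta$ with $C\sqrt\vartheta\le\frac12$. Then $t_1-t_0\ge\vartheta/(2C)$. So if $\delta(\cdot)$ vanishes at $t_0$, it vanishes on a further interval of fixed length. Since $\delta(0)=0$, we get $\delta(T)=0$.
\end{proof}

Write $d_T(u,u')=\sup_{[0,T]\times[-T,T]}|u-u'|$. The last three lemmas identify every subsequential limit with $\bar u$, which gives the following.

\begin{lemma}\label{lem:both}
Assume Hypothesis~\ref{hyp}. If the discrete data $U_h$ are oscillating, then $d_T(u_h,\bar u)\to0$. If $U_n\in\X$ are oscillating, then $d_T(u^{U_n},\bar u)\to0$.
\end{lemma}

We can now prove the main results.

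\begin{theorem}\label{thm:generic}
Assume \eqref{eq:c}. There is a dense $G_\delta$ set $\mathcal G\subset\X$ with the following property. If $U\in\mathcal G$ and $U_h\to U$ in $\X$ as $h\to0$, then the solutions of \eqref{eq:scheme} converge to the conservative solution $u=u^U$, locally uniformly on $[0,\infty)\times\R$.

Suppose in addition that the energy measure of $u$ is absolutely continuous for almost every $t$, as is always the case when $c'$ has no zeros. Then $p_h\to u_t$ and $\partial_xu_h\to u_x$ in $L^2((0,T)\times\R)$, for every $T$.
\end{theorem}

\begin{proof}
For $k\in\mathbb N$, let $\mathcal G_k$ be the set of $U\in\X$ for which there are $\varrho,h_0>0$ such that
\[
d_k(u_h,u^{U'})\le1/k\quad\text{whenever}\quad h<h_0,\quad\|U_h-U\|_\X<\varrho,\quad\|U'-U\|_\X<\varrho .
\]
This set is open.

Let $(u_0,v_0,\rho_0)$ satisfy Hypothesis~\ref{hyp} with $T=k$. We claim that the datum $U^N$ in \eqref{eq:osc} belongs to $\mathcal G_k$ for all large $N$. Otherwise, for a sequence $N\to\infty$, there are $h<N^{-2}$ and data $U_h$, $U'$ within distance $1/N$ of $U^N$ such that $d_k(u_h,u^{U'})>1/k$. Both sequences of data are oscillating, so this contradicts Lemma~\ref{lem:both}.

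The pairs $(u_0,v_0)$ are dense in $\X$, and $\rho_0$ can be taken arbitrarily small in $L^2$. So $\mathcal G_k$ is dense. By Baire's theorem, $\mathcal G=\bigcap_k\mathcal G_k$ is a dense $G_\delta$ set, and the first assertion follows by taking $U'=U$.

For the second assertion, $(p_h,r_h)$ converges weakly to $(u_t,c(u)u_x)$ in $L^2((0,T)\times\R)$. By \eqref{eq:apriori}, the conservation of $H$ and (C1), the norms converge too. So the convergence is strong. Finally, $r_h$ equals $\partial_xu_h$ times a factor in $[C_1,C_2]$ that converges locally uniformly to $c(u)$.
\end{proof}

To treat all data, fix $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]$. Put
\[
M_kv=\eta_{1/k}*\big(\psi(\cdot/k)v\big),\qquad \rho_k(x)=k^{-2}\psi(x/k^2).
\]
Given $(u_0,v_0)\in\X$, we start the scheme from
\begin{equation}\label{eq:start}
u_j(0)=M_ku_0(jh),\qquad \dot u_j(0)=M_kv_0(jh)+\sqrt2\,\rho_k(jh)\cos\big(j\sqrt h\,\big).
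\end{equation}

\begin{theorem}\label{thm:all}
Assume \eqref{eq:c}. There are numbers $h_k>0$, independent of the data, with the following property. Let $k=k(h)\to\infty$ as $h\to0$, so slowly that $h\le h_{k(h)}$. Then, for every $U=(u_0,v_0)\in\X$, the solutions of \eqref{eq:scheme} with initial values \eqref{eq:start} converge to $u^U$ locally uniformly on $[0,\infty)\times\R$. The second assertion of Theorem~\ref{thm:generic} holds as well.
\end{theorem}

\begin{proof}
Let $U_{k,h}=\big(M_ku_0,\ M_kv_0+\sqrt2\rho_k\cos(x/\sqrt h)\big)$. For large $k$, Hypothesis~\ref{hyp} holds with $T=k$, $L_0=k+1$ and $\rho_0=\rho_k$. Fix such a $k$. We claim that
\begin{equation}\label{eq:unif}
\sup_{\|U\|_\X\le k}\Big(d_k\big(u_h,u^{U_{k,h}}\big)+\|U_h-U_{k,h}\|_\X\Big)\to0\qquad\text{as $h\to0$.}
\end{equation}
Indeed, take any sequence $h\to0$ and any corresponding sequence of data in this ball. Along a subsequence, $(M_ku_0,M_kv_0)$ converges in $C^\infty$ to a pair supported in $[-L_0,L_0]$. The interpolation error $\|U_h-U_{k,h}\|_\X$ is $O(\sqrt h)$. So both $U_h$ and $U_{k,h}$ are oscillating with $N=h^{-1/2}$, and Lemma~\ref{lem:both} gives \eqref{eq:unif}.

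Choose $h_k$ so that the supremum in \eqref{eq:unif} is at most $1/k$ for $h\le h_k$. Since $\|\rho_k\|_2\le C/k$, we have $U_{k(h),h}\to U$ in $\X$. The locally uniform convergence now follows from (C4). Also $U_h\to U$, so the derivatives converge as in the previous proof.
\end{proof}

\appendix
\section{Smooth solutions of the two-component system}

\begin{lemma}\label{lem:smooth}
Under Hypothesis~\ref{hyp} there is a smooth relaxed solution on $[0,T]$ with zero defect and initial values \eqref{eq:init}.
\end{lemma}

\begin{proof}
Consider, for real $u$ and complex $R$ and $S$, the system
\begin{equation}\label{eq:RS}
R_t-cR_x=\frac\beta4\big(R^2-|S|^2\big),\quad
S_t+cS_x=\frac\beta4\big(S^2-|R|^2\big),\quad u_t=\frac{R_1+S_1}2 .
\end{equation}
Here $R=R_1+iR_2$ and $S=S_1+iS_2$. The initial values are $u=u_0$, $R=v_0+c(u_0)u_0'+i\rho_0$ and $S=v_0-c(u_0)u_0'+i\rho_0$. This is the system of \cite{GR}, whose densities are $R_2/\sqrt c$ and $S_2/\sqrt c$.

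The system is diagonal, so it has a local smooth solution, which is compactly supported in $x$. The function $d=2cu_x-(R_1-S_1)$ satisfies $d_t=\frac\beta2(R_1+S_1)d$, so $d=0$. Put
\[
e=\frac{|R|^2+|S|^2}4,\qquad \fp=\frac{|S|^2-|R|^2}{4c}.
\]
Direct computation gives $e_t+(c^2\fp)_x=0$, $\fp_t+e_x=0$ and
\[
u_{tt}-c(cu_x)_x=-\frac\beta4(R_2^2+S_2^2)=-\beta\Big(e-\frac{u_t^2+c^2u_x^2}2\Big).
\]
The last identity is equivalent to \eqref{eq:w}.

As long as $R$ and $S$ are bounded, so are $u_t$ and $u_x$. Then $R_x$ and $S_x$ satisfy linear equations with bounded coefficients along characteristics, and the smooth solution can be continued. It is therefore enough to bound $R$ and $S$ for $t\le T$.

Characteristics traced back from the region $|x|\ge L_0+C_2t$ stay in that region. The supremum $m(t)$ of $|R|$ and $|S|$ over the region thus satisfies
\[
m(t)\le\|\rho_0\|_\infty+\tfrac12\|\beta\|_\infty\int_0^tm^2\,dt' .
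\]
By Hypothesis~\ref{hyp}, $m\le2\|\rho_0\|_\infty$.

A characteristic $\dot x=-c$ through any other point starts in $|x|\le L_0+2C_2T$, where $\rho_0$ has a positive lower bound. Along it we have $\dot R_2=\frac\beta2R_1R_2$, so $R_2$ stays positive. The quantity $K=(1+|R|^2)/R_2$ satisfies $K\ge|R|$ and
\[
|\dot K|=\frac{|\beta R_1|}2\,\frac{1+|S|^2}{R_2}\le\frac{|\beta|}4\big(1+|S|^2\big)K .
\]
Along the same curve, the energy equation gives $\frac d{dt}\int_{-\infty}^{x(t)}e\,dx=-\frac c2|S|^2$. Hence $\int|S|^2\,dt\le\frac2{C_1}\int e_0\,dx$. By Gronwall's inequality $K$ is bounded, and so is $R$. The argument for $S$ is symmetric.
\end{proof}

\end{document}
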